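# A short proof of the Chen–Xi criterion for homological tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a good $n$-tilting module over an arbitrary ring, with endomorphism ring $B$. Chen and Xi gave three conditions, each equivalent to the kernel of $T\otimes^{\mathbf L}_B-$ being induced by a homological ring epimorphism. We prove their theorem in full from the tilting axioms and textbook homological algebra. The original proof depends on the Mittag-Leffler property of tilting modules, and through it on the finite type theorem. We replace this input by an explicit formula for characters. The method also shows that the ring epimorphism, when it exists, is flat.

## 1. Introduction

Let $A$ be a ring and $n\ge 0$. A left $A$-module $T$ is a *good $n$-tilting module* if the following hold.

- **(T1)** There is an exact sequence $0\to P_n\to\cdots\to P_1\xrightarrow{\sigma}P_0\to T\to0$ with all $P_i$ projective.
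- **(T2)** $\operatorname{Ext}^i_A(T,T^{(J)})=0$ for all $i>0$ and all sets $J$.
- **(T3)** There is an exact sequence $0\to A\to T_0\to\cdots\to T_n\to0$ in which each $T_i$ is a summand of a finite direct sum of copies of $T$.

Let $B=\operatorname{End}_A(T)$ act on the right, so that $T$ is an $A$-$B$-bimodule. Put $P_i=0$ for $i>n$, write $P_i^*=\operatorname{Hom}_A(P_i,A)$, and define

$$\varphi_i:P_i^*\otimes_AT\longrightarrow \operatorname{Hom}_A(P_i,T),\qquad f\otimes t\longmapsto\big(p\mapsto f(p)t\big).$$

The modules $P_i^*$ form a complex $P^*$ in degrees $0,\dots,n$. Let $\mathsf D(B)$ be the unbounded derived category of left $B$-modules, and put

$$\mathcal Y=\{Y\in\mathsf D(B): T\otimes_B^{\mathbf L}Y=0\}.$$

A ring homomorphism $B\to C$ is a *homological epimorphism* if the multiplication $C\otimes_BC\to C$ is bijective and $\operatorname{Tor}^B_{>0}(C,C)=0$. The zero ring is allowed. We call $\mathcal Y$ *homological* if, for some homological epimorphism $B\to C$, restriction of scalars gives an equivalence $\mathsf D(C)\to\mathcal Y$.

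**Theorem** (Chen–Xi [5, Theorem 1.1]). *The following are equivalent.*

1. *$\mathcal Y$ is homological.*
2. *The category $\mathcal E$ of left $B$-modules $Y$ with $\operatorname{Tor}_m^B(T,Y)=0$ for all $m\ge0$ is an abelian subcategory of $B\text{-}\mathrm{Mod}$, that is, it is closed under kernels and cokernels.*
3. *$H^m(P^*\otimes_AT)=0$ for all $m\ge2$.*
4. *The kernel $K$ of the map $\operatorname{Coker}\varphi_0\to\operatorname{Coker}\varphi_1$ induced by $\sigma$ satisfies $\operatorname{Ext}^m_{B^{\rm op}}(T,K)=0$ for all $m\ge0$.*

*In particular, if $n=2$, then (1) holds if and only if $\operatorname{Ext}^2_A(T,A)\otimes_AT=0$.*

### Previous work

The only proof of the whole statement that I know is the one in [5]. It uses the recollement of Bazzoni–Mantese–Tonolo [2] and criteria for bireflective subcategories, proved with homotopy limits and colimits. It passes between left and right modules through generalized localizations.

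Its deepest input is that tilting modules are strongly Mittag-Leffler. This means that, for every set $I$,

$$\operatorname{Tor}^A_{>0}(A^I,T)=0\quad\text{and}\quad A^I\otimes_AT\to T^I\text{ is injective}.\tag{ML}$$

This is deduced from Angeleri Hügel–Herbera [1, Corollary 9.8]. That result rests on the theorem that all tilting modules are of finite type [4], whose proof uses set-theoretic methods.

Parts of the theorem have been treated since.

- Bazzoni and Pavarin proved (1)⇔(2) in their study of recollements from partial tilting complexes [3, Section 6].
- Chen and Xi published (1)⇔(3) as [6, Theorem 1.1], in the framework of weak tilting modules.
- They later showed that $\mathcal Y$ is always the derived category of the exact category $\mathcal E$, and revisited (1)–(3) in that setting [7].
- Pan and Xu [10] extended this description of $\mathcal Y$, and (1)⇔(2), to big tilting complexes, using dg algebras and homotopy limits.

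These papers also contain more general results, which are not reproved here.

### What is new

The contribution is a proof of the whole theorem that quotes no result from tilting theory. It occupies Sections 2–4 and has two new features.

**The Mittag-Leffler input is proved directly.** Lemma 2 contains (ML) as a special case. Its proof consists of dimension shifting and lifting one map.

**The ring $C$ is built on the module $K$, and one contractible complex passes from right to left modules.** The theorem then follows from the single cycle (1)⇒(2)⇒(4)⇒(3)⇒(1). No recollements, existence theorems for adjoints, generalized localizations, dg algebras or homotopy limits are used.

Section 5 adds that $C$ is flat as a left $B$-module, which I have not seen stated before.

Several ideas are borrowed, though all are proved below. The computations in Section 2 are standard (compare [2]). The cokernel complex in Section 4 is that of [5, Lemma 4.3]. The retract argument is a form of the one in [5, Lemma 3.1], which goes back to Neeman and Ranicki. Obtaining a ring from a reflection of the regular module is classical [8, 9].

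### Conventions

From now on, $\operatorname{Hom}_B$ and $\operatorname{Ext}_B$ refer to **right** $B$-modules. We write $X^+=\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$. Besides long exact sequences, we use the following standard facts.

- The functor $(-)^+$ is exact, characters separate elements, and $\operatorname{Tor}_i^A(N,T)^+\cong\operatorname{Ext}^i_A(T,N^+)$.
- A derived Hom or tensor functor can be computed termwise on a bounded complex of modules that are acyclic for it. In particular, such a complex stays exact if it is exact.
- The derived tensor product is associative and is left adjoint to $\mathbf R\!\operatorname{Hom}$.

## 2. The right module $T_B$

By (T2), all terms of the sequences (T1) and (T3) are acyclic for $\operatorname{Hom}_A(-,T)$. Applying this functor gives exact sequences of right $B$-modules

$$0\to B\to M^0\to\cdots\to M^n\to0,\qquad M^i=\operatorname{Hom}_A(P_i,T),$$

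$$0\to Q_n\to\cdots\to Q_0\to T\to0,\qquad Q_i=\operatorname{Hom}_A(T_i,T).$$

Each $Q_i$ is finitely generated projective. Hence $Q_\bullet\otimes_BX^+\cong\operatorname{Hom}_B(Q_\bullet,X)^+$ for every right $B$-module $X$, and so

$$\operatorname{Tor}_i^B(T,X^+)\cong\operatorname{Ext}^i_B(T,X)^+\qquad(i\ge0).\tag{a}$$

For $i=0$ this is the $A$-linear map $t\otimes y\mapsto\big(h\mapsto y(h(t))\big)$.

**Lemma 1.** *Let $F$ be a covariant additive functor from left $A$-modules to abelian groups that keeps the sequence (T3) exact. Then the right $B$-module $FT$ satisfies $\operatorname{Ext}_B^{>0}(T,FT)=0$, and the natural map $FA\to\operatorname{Hom}_B(T,FT)$ is bijective.*

*Proof.* The map

$$FU\to\operatorname{Hom}_B(\operatorname{Hom}_A(U,T),FT),\qquad x\mapsto\big(g\mapsto F(g)(x)\big),$$

is natural in $U$. It is bijective for $U=T$, hence for each $U=T_i$. So $\operatorname{Hom}_B(Q_\bullet,FT)\cong F(T_\bullet)$. The only cohomology of the latter complex is $FA$, in degree $0$. ∎

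Taking $F=\operatorname{Hom}_A(P_i,-)$ gives

$$\operatorname{Ext}^{>0}_B(T,M^i)=0,\qquad P_i^*\cong\operatorname{Hom}_B(T,M^i).\tag{b}$$

The isomorphism is $f\mapsto\varphi_i(f\otimes-)$. It is $A$-linear and identifies $\varphi_i$ with the evaluation map $\operatorname{Hom}_B(T,M^i)\otimes_AT\to M^i$.

## 3. The evaluation map is injective

Call a right $B$-module, or a complex of right $B$-modules, $Z$ *local* if $\mathbf R\!\operatorname{Hom}_B(T,Z)=0$. Thus condition (4) says that $K$ is local.

**Lemma 2.** *Let $X$ be a right $B$-module with $\operatorname{Ext}_B^{>0}(T,X)=0$. Put $N=\operatorname{Hom}_B(T,X)$, and let $e:N\otimes_AT\to X$ be the evaluation map. Then $\operatorname{Tor}^A_{>0}(N,T)=0$, the map $e$ is injective, and $\operatorname{Coker}e$ is local.*

*Proof.* Choose generators $(y_j)_{j\in J}$ of the left $B$-module $X^+$, and extend $B^{(J)}\to X^+$ to a free resolution. By (a), applying $T\otimes_B-$ gives an exact sequence of left $A$-modules

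$$\cdots\to T^{(J_2)}\to T^{(J_1)}\to T^{(J)}\xrightarrow{\ \pi\ }N^+\to0,\qquad \pi\big((t_j)_j\big)(h)=\sum_jy_j(h(t_j)).$$

Put $L_0=N^+$, and let $L_1=\operatorname{Ker}\pi,\ L_2,\dots$ be the successive kernels. Dimension shifting with (T2), followed by (T1), gives

$$\operatorname{Ext}^i_A(T,L_r)\cong\operatorname{Ext}_A^{i+n}(T,L_{r+n})=0\qquad(i>0,\ r\ge0).$$

For $r=0$ this says that $\operatorname{Tor}_i^A(N,T)^+=0$, which proves the first claim.

Now let $\chi$ be a character of $N\otimes_AT$, viewed as an $A$-linear map $T\to N^+$. Since $\operatorname{Ext}^1_A(T,L_1)=0$, it lifts through $\pi$ to a map $T\to T^{(J)}$. The lift has the form $t\mapsto(tb_j)_j$ with $b_j\in B$, where for each $t$ almost all $tb_j$ vanish. Thus

$$\chi(h\otimes t)=\sum_jy_j\big(h(tb_j)\big)=\sum_jy_j\big(h(t)b_j\big).$$

By additivity,

$$\boxed{\ \chi(z)=\sum_jy_j\big(e(z)\,b_j\big)\quad\text{for all }z\in N\otimes_AT,\ }$$

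each sum having finitely many nonzero terms. If $e(z)=0$, then every character vanishes on $z$, so $z=0$. This proves the second claim.

By the first claim, $F=N\otimes_A-$ keeps (T3) exact. So Lemma 1 shows that $\operatorname{Ext}_B^{>0}(T,N\otimes_AT)=0$ and that the first map in

$$N\longrightarrow\operatorname{Hom}_B(T,N\otimes_AT)\xrightarrow{\ e_*\ }\operatorname{Hom}_B(T,X)=N$$

is bijective. The composite is the identity. Hence $\operatorname{Ext}^i_B(T,e)$ is bijective for all $i\ge0$, and the long exact sequence shows that $\operatorname{Coker}e$ is local. ∎

## 4. Proof of the theorem

Put $V=P^*\otimes_AT$, and let $E$ be the cokernel of the chain map $\varphi:V\to M^\bullet$. These complexes lie in degrees $0,\dots,n$, and $H^0(E)=K$.

By (b), Lemma 2 applies to each $M^i$. It shows that $V\cong P^*\otimes_A^{\mathbf L}T$, that $\varphi$ is injective, and that each $E^i$ is local. The bounded complex $E$ is therefore local too.

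Since $B\to M^\bullet$ is a quasi-isomorphism, we obtain a triangle

$$V\longrightarrow B\xrightarrow{\ u\ }E\longrightarrow V[1]$$

in $\mathsf D=\mathsf D(B^{\rm op})$, where $u$ is the chain map $B\to M^\bullet\to E$. This map factors as $B\xrightarrow{v}K\xrightarrow{\iota}E$, with $\iota$ the inclusion. The triangle has three consequences.

**(i)** *Condition (3) holds if and only if $\iota$ is a quasi-isomorphism.* Indeed, $H^m(E)\cong H^{m+1}(V)$ for $m\ge1$.

**(ii)** *If $Z$ is local, then $u^*:\operatorname{Hom}_{\mathsf D}(E,Z)\to\operatorname{Hom}_{\mathsf D}(B,Z)$ is bijective.* Indeed, for all $m$,

$$\operatorname{Hom}_{\mathsf D}(V[m],Z)\cong\operatorname{Hom}_{\mathsf D(A^{\rm op})}\big(P^*[m],\mathbf R\!\operatorname{Hom}_B(T,Z)\big)=0.$$

**(iii)** *If $Y\in\mathcal Y$, then $u\otimes1:Y\to E\otimes_B^{\mathbf L}Y$ is an isomorphism in $\mathsf D(\mathbb Z)$.* Indeed,

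$$V\otimes^{\mathbf L}_BY\cong P^*\otimes_A^{\mathbf L}(T\otimes_B^{\mathbf L}Y)=0.$$

**(1)⇒(2).** Let $B\to C$ be as in (1). The cohomology modules of a complex of $C$-modules are $C$-modules. So $\mathcal E=\mathcal Y\cap B\text{-}\mathrm{Mod}$ is the essential image of the restriction functor $C\text{-}\mathrm{Mod}\to B\text{-}\mathrm{Mod}$. This functor is exact and fully faithful, so $\mathcal E$ is closed under kernels and cokernels.

**(2)⇒(4).** By (a), a right $B$-module $X$ is local if and only if $X^+\in\mathcal E$. Thus $K^+$ is the cokernel of a map $(E^1)^+\to(E^0)^+$ between modules in $\mathcal E$. By (2) it lies in $\mathcal E$, so $K$ is local.

**(4)⇒(3).** Since $K$ is local, (ii) gives a morphism $r:E\to K$ in $\mathsf D$ with $r\circ u=v$. Then $\iota\circ r\circ u=u$. Since $E$ is local, (ii) forces $\iota\circ r=1_E$. So $E$ is a retract of the module $K$ and has cohomology only in degree $0$. Now apply (i).

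**(3)⇒(1).** By (i), the module $K$ is local, and (ii) and (iii) hold with $v:B\to K$ in place of $u$.

Let $C=\operatorname{End}_B(K)$ act on $K$ from the left, and put $k=v(1)$. By (ii) with $Z=K$, the map $C\to K$, $c\mapsto ck$, is bijective. Define $\lambda:B\to C$ by $\lambda(b)k=kb$. This map is additive and unital, and it is multiplicative because

$$\lambda(b)\lambda(b')k=\lambda(b)(kb')=kbb'.$$

The bijection $C\to K$ is right $B$-linear and carries $\lambda$ to $v$. Hence $C_B$ is local, and (iii) says:

$$\text{the unit }\ \lambda\otimes1:Y\to C\otimes^{\mathbf L}_BY\ \text{ is an isomorphism in }\mathsf D(B)\text{ for all }Y\in\mathcal Y.\tag{c}$$

In particular, every object of $\mathcal Y$ comes from $\mathsf D(C)$.

Conversely, since $C_B$ is local, $\operatorname{Hom}_B(Q_\bullet,C)$ is a bounded exact complex of finitely generated projective left $C$-modules. It is therefore contractible, and so is its $C$-dual $Q_\bullet\otimes_BC$. For every complex $W$ of left $C$-modules, it follows that

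$$T\otimes_B^{\mathbf L}W\cong Q_\bullet\otimes_BW\cong(Q_\bullet\otimes_BC)\otimes_CW$$

is acyclic. So the essential image of the restriction functor $\mathsf D(C)\to\mathsf D(B)$ is exactly $\mathcal Y$.

We may now apply (c) to any such $W$. After restriction to $B$, the counit $C\otimes_B^{\mathbf L}W\to W$ is left inverse to the unit, so it is an isomorphism. Thus restriction is fully faithful, and the case $W=C$ says that $\lambda$ is a homological epimorphism. This proves (1).

Finally, let $n=2$. Then (3) says only that $H^2(V)=0$. Right exactness of $-\otimes_AT$ gives $H^2(V)\cong\operatorname{Ext}_A^2(T,A)\otimes_AT$. ∎

## 5. Two by-products

Neither of these results is needed for the theorem.

**Corollary 3** (known, from [1]). *Property (ML) holds for every tilting module $T'$, good or not. That is, it holds even if infinite direct sums are allowed in (T3).*

*Proof.* For a large enough set $J$, the module $T=T'^{(J)}$ is a good tilting module. Lemma 1 with $F=\operatorname{Hom}_A(A^{(I)},-)$ shows that Lemma 2 applies to $X=T^I$, with $N=A^I$. This gives (ML) for $T$, and (ML) passes to direct summands. ∎

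**Corollary 4.** *If the conditions of the theorem hold, then the ring $C$ constructed above is flat as a left $B$-module.*

*Proof.* Let $X$ be a right $B$-module. Choose an exact sequence

$$0\to X\to X^0\to\cdots\to X^n\to0$$

with $X^i$ injective for $i<n$. Since $T_B$ has projective dimension at most $n$, Lemma 2 applies to every $X^i$. As in Section 4, we obtain a triangle

$$\operatorname{Hom}_B(T,X^\bullet)\otimes_A^{\mathbf L}T\longrightarrow X\longrightarrow E_X\longrightarrow,$$

where $E_X$ is a complex of local modules in degrees $0,\dots,n$. Since $T\otimes^{\mathbf L}_BC=0$, we have $X\otimes_B^{\mathbf L}C\cong E_X\otimes_B^{\mathbf L}C$.

By (ii), a local module $Z$ is isomorphic to $\operatorname{Hom}_B(C,Z)$, so it is a right $C$-module. Because $\lambda$ is a homological epimorphism, a free $C$-resolution of $Z$ consists of modules acyclic for $-\otimes_BC$ and is unchanged by this functor. Hence $\operatorname{Tor}^B_{>0}(Z,C)=0$.

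It follows that $X\otimes^{\mathbf L}_BC\cong E_X\otimes_BC$. This complex vanishes in negative degrees, so $\operatorname{Tor}^B_{>0}(X,C)=0$. ∎
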